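# Time-delay matrix in chaotic scattering from symmetry alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all distributions of the Wigner-Smith time-delay matrix that are compatible with unitary invariance, causality, and the closing of scattering channels. No random Hamiltonian is assumed. The Laguerre ensemble of Brouwer, Frahm, and Beenakker is the solution in which no single mode of the wide-open system carries a finite part of the total delay. We bound the deviation from it sharply in total variation. If the Laguerre distribution holds for one channel, then the entire energy dependence of the scattering matrix, for any number of channels, is that of random-matrix theory.

---

Wigner [1] and Smith [2] related the duration of a collision to the energy derivative of the $N\times N$ scattering matrix $S(E)$. The proper delay times $\tau_1\ge\dots\ge\tau_N$ are the eigenvalues of $Q=-iS^{-1}\partial S/\partial E$ (we set $\hbar=1$), or equivalently of
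$$Q_E=-i\,S^{-1/2}\frac{\partial S}{\partial E}S^{-1/2}.\tag{1}$$
For a chaotic cavity with ideal contacts, $S$ itself belongs to Dyson's circular ensemble [3]. That ensemble needs no dynamical model. It is the only distribution left unchanged by $S\to VSV'$, with $V$ and $V'$ unitary. (For Dyson index $\beta=1$ or $4$, $V'$ is the transpose or the dual of $V$.) Wigner [4] conjectured, for $N=1$, that the whole function $S(E)$ has this invariance.

Gopar, Mello, and Büttiker [5] used the conjecture to obtain the distribution of the delay time for $N=1$, and Brouwer, Frahm, and Beenakker [6,7] solved the problem for all $N$. They found that $Q_E$ is independent of $S$ and distributed as $\tau_H\Gamma^{-1}$. Here $\tau_H=2\pi/\Delta$ is the Heisenberg time, $\Delta$ is the mean level spacing, and $\Gamma$ is a positive matrix from the Laguerre ensemble
$$P(\Gamma)\propto(\det\Gamma)^{\beta N/2}e^{-\beta\,{\rm tr}\,\Gamma/2}.\tag{2}$$
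Their calculation combines the invariance with a Gaussian random Hamiltonian, which supplies level repulsion and Gaussian wave functions. In Ref. [7] they showed that this Hamiltonian is equivalent to the limit $M\to\infty$ of the stub model [8]
$$S(E)=U_{11}-U_{12}\left(e^{-iE\tau_H/M}+U_{22}\right)^{-1}U_{21},\tag{3}$$
where $U$ is an $M\times M$ matrix from the circular ensemble and $U_{11}$ is its upper left $N\times N$ block.

The theory has since been extended to other symmetry classes [9], to non-ideal contacts [10], and to absorption [11]; see Ref. [12] for a review. All of these works rest on a random Hamiltonian or an equivalent model. To our knowledge it has remained open how much of Eq. (2) is due to the model, and which other distributions the invariance allows.

Here we answer both questions. Throughout, vectors and Hermitian matrices have real, complex, or quaternion elements for $\beta=1,2,4$. A rotation is an orthogonal, unitary, or symplectic matrix, respectively. Kramers degenerate eigenvalues are counted once in traces and determinants, and $c_N,C_N$ denote positive constants that depend only on $N$.

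We call a sequence of random, continuously differentiable scattering matrices $S_N(E)$, $N=1,2,\dots$, an *invariant family* if it has three properties.

(a) The distribution of the function $S_N(E)$ is unchanged by $S_N(E)\to VS_N(E)V'$, for energy-independent $V,V'$.

(b) For $M>N$, closing the last $M-N$ channels of $S=S_M(E)$ with a mirror produces a function
$$S_{11}-S_{12}(1+S_{22})^{-1}S_{21}\tag{4}$$
with the same distribution as $S_N(E)$.

(c) The delay times are non-negative (causality).

Property (b) says that the $S_N$ describe one cavity with an adjustable opening. Some such condition is needed, because at a single $N$ the matrix $Ve^{iE\Lambda}V'$, with uniformly distributed $V,V'$ and diagonal $\Lambda\ge0$, satisfies (a) and (c) with arbitrary delay times.

*Our first result is the complete list of solutions.* For any invariant family and any energy there are non-negative numbers $t_0$ and $t_1\ge t_2\ge\dots$, possibly random, with finite sum $T=t_0+t_1+\cdots$, such that for every $N$
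$$Q_E\overset{d}{=}\Gamma^{-1/2}A\,\Gamma^{-1/2},\qquad A=t_0+\sum_{j\ge1}t_j\,g_jg_j^\dagger .\tag{5}$$
The symbol $\overset{d}{=}$ means equality in distribution. The matrix $\Gamma$ has the distribution (2), and the $g_j$ are $N$-component Gaussian vectors with $P(g)\propto e^{-\beta g^\dagger g/2}$. The matrix $\Gamma$, the vectors $g_j$, and the sequence $(t_j)$ are mutually independent. The matrix $S$ is in the circular ensemble and is independent of $Q_E$. Conversely, every distribution of the $t_j$ is realized by an invariant family that is stationary in energy.

The distribution of the parameters is unique, because
$$({\rm tr}\,Q;\ \tau_1,\tau_2,\dots)\to(T;\ t_1,t_2,\dots)\quad\text{in distribution as }N\to\infty.\tag{6}$$
Thus $t_1,t_2,\dots$ are the delay times that stay finite however wide the opening is made. They may be pictured as long single-mode delay lines attached to the cavity. The result of Refs. [6,7] is the case $t_0=\tau_H$, $t_1=0$. It holds if and only if ${\rm tr}\,Q\to\tau_H$ and $\tau_1\to0$ in this limit.

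*Our second result measures the deviation from that case.* Fix the $t_j$, with $T>0$. Let $d$ be the total variation distance between the distribution of $(S,Q_E)$ and that of Refs. [6,7] with $\tau_H=T$. Then
$$c_N\,\eta\le d\le C_N\,\eta,\qquad \eta=T^{-2}\sum_{j\ge1}t_j^2.\tag{7}$$
The upper bound does not require an infinite family. Take any $M$-channel ensemble with properties (a) and (c), condition on its delay times $\tau_j^{(M)}$, and close all but $N$ channels. Then, with $\tau_H=\sum_j\tau_j^{(M)}>0$,
$$d\le C_N\,\tau_H^{-2}\sum_{j=1}^M\big(\tau^{(M)}_j\big)^2.\tag{8}$$
The Laguerre ensemble therefore emerges whenever the total delay is spread over many modes, whatever the internal dynamics. Equations (6) and (7) show that the order of this bound cannot be improved.

*Our third result concerns the entire energy dependence.* Suppose that an invariant family has the delay times of Refs. [6,7] for a single value of $N$ (for instance $N=1$), at every energy and with a fixed $\tau_H$. Then, for every $N$ and all $E_1,\dots,E_k$, the joint distribution of $S_N(E_1),\dots,S_N(E_k)$ is the limit $M\to\infty$ of that in the model (3). In particular, the levels of the closed cavity have Wigner-Dyson statistics and their coupling amplitudes are Gaussian. The two properties assumed in Ref. [6] thus become consequences.

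The matrix $A$ in Eq. (5) is familiar from the classification of rotation-invariant infinite matrices by Pickrell and by Olshanski and Vershik [13], whose method of letting the matrix size grow we follow. That classification has been applied to Cauchy and inverse Wishart matrices [14]. It does not apply directly to $Q_E$, since closing channels does not reduce $Q_E$ to a submatrix. Equation (8) is in the spirit of the finite de Finetti theorems of Diaconis and Freedman [15]. A different characterization of Wigner-Dyson statistics, through loop equations, was given recently by Bourgade and Huang [16].

The proofs rest on an exact formula for the effect of closing channels. Consider an $M$-channel function $S(E)$ with property (a). We do not use (c) for the moment. The function (4) inherits (a), as one sees by letting $V,V'$ act on the open channels only.

The inverse in Eq. (4) fails to exist only if $S$ has an eigenvector with eigenvalue $-1$ that vanishes in the open channels. Such matrices form a set of codimension $\beta N+1\ge2$. For a given continuously differentiable curve $S(E)$, the pairs $V,V'$ for which $VS(E)V'$ meets this set therefore have measure zero. Hence the function (4) is continuously differentiable with probability one.

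Now fix the energy and write $D$ for the $M\times M$ matrix (1), using the principal square root. As observed in Ref. [6], $S$ is circular, $D$ is independent of $S$, and the distribution of $D$ is rotation invariant. Indeed, $S\to VSV'$ conjugates $D$ by the rotation $(VSV')^{-1/2}VS^{1/2}$, which does not depend on $D$. These transformations act transitively on the pairs $(S,D)$ with a given spectrum of $D$. The product of the circular ensemble and uniform eigenvectors is invariant, so it is the only invariant distribution on such pairs.

We pass to the Hermitian reaction matrix $K$, defined by $S=(1-iK)/(1+iK)$. Since $(1+S)^{-1}=(1+iK)/2$, the Schur complement formula shows that the operation (4) replaces $K$ by its block $K_{11}$. Differentiation of $S$ gives the known relation [10,17]
$$-2\,\partial K/\partial E=(1+K^2)^{1/2}D\,(1+K^2)^{1/2}.\tag{9}$$
Apply Eq. (9) both to $K$ and to $K_{11}$. The $N$-channel time-delay matrix is then $Q_E=Y^\dagger DY$, where $Y$ consists of the first $N$ columns of $(1+K^2)^{1/2}$, multiplied on the right by $(1+K_{11}^2)^{-1/2}$. One has
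$$F\equiv Y^\dagger Y=1+ZZ^\dagger,\qquad Z=(1+K_{11}^2)^{-1/2}K_{12}.$$
Write $Y=OF^{1/2}$, where $O$ has $N$ orthonormal columns. We obtain
$$Q_E=\Gamma_M^{-1/2}A_M\Gamma_M^{-1/2},\qquad \Gamma_M=MF^{-1},\qquad A_M=M\,O^\dagger DO.\tag{10}$$
Because $D$ is rotation invariant and independent of $K$, the matrix $A_M$ is independent of $K$. To compute its distribution we may take $D$ diagonal and $O$ uniformly distributed.

The distribution of $\Gamma_M$ follows from Hua's factorization of the Cauchy ensemble [18]. In the circular ensemble $P(K)\propto\det(1+K^2)^{-a_M}$, with $a_M=1+\beta(M-1)/2$. Put $n=M-N$, $B=1+Z^\dagger Z$, and $L=B^{-1/2}(K_{22}-Z^\dagger K_{11}Z)B^{-1/2}$. The Schur complement of $1+iK_{11}$ in $1+iK$ equals $B^{1/2}(1+iL)B^{1/2}$, and $\det B=\det F$. Hence
$$\det(1+K^2)=\det(1+K_{11}^2)\,(\det F)^2\det(1+L^2),$$
$$dK=\det(1+K_{11}^2)^{\beta n/2}(\det F)^{a_n}\,dK_{11}\,dZ\,dL .$$
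It follows that $K_{11}$ and $Z$ are independent, with $P(Z)\propto(\det F)^{a_n-2a_M}$. The $N$-channel scattering matrix, $\Gamma_M$, and $A_M$ are therefore mutually independent.

For $n\ge N$, the change of variables $Z\to ZZ^\dagger$ contributes a factor $(\det ZZ^\dagger)^{\beta(n-N+1)/2-1}$. The inversion of $F$ contributes $(\det F)^{2a_N}$. Collecting powers, we find
$$P(\Gamma_M)\propto(\det\Gamma_M)^{\beta N/2}\det(1-\Gamma_M/M)^{\beta M/2-b},\qquad b=\beta N+1-\beta/2,\tag{11}$$
on $0<\Gamma_M<M$. The exponent $\beta N/2$ of Eq. (2) has appeared without any reference to energy levels.

We need two estimates. Let $M\ge8N$, and let $r(\Gamma)$ be the ratio of the right-hand sides of Eqs. (11) and (2), with $r=0$ unless $\Gamma<M$. Then
$$1-\frac{\beta\,{\rm tr}\,\Gamma^2}{2M}\le r(\Gamma)\le e^{b\,{\rm tr}\,\Gamma/M}.$$
The upper bound uses $\ln(1-x)\le-x$. The lower bound uses $\ln(1-x)\ge-x-x^2$ when $\Gamma\le M/2$, and is trivial otherwise. Averaging over the ensemble (2), with $b/M\le\beta/4$, gives $\langle|r-1|\rangle\le C_N/M$. Consequently the distributions of $\Gamma_M$ and $\Gamma$ satisfy
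$$d(\Gamma_M,\Gamma)\le C_N/M,\qquad\langle{\rm tr}\,\Gamma_M^{-1}\rangle\le C_N.\tag{12}$$

The second estimate holds for the average over $O$ at fixed Hermitian $D$:
$$\langle A_M\rangle={\rm tr}\,D,\qquad\big\langle{\rm tr}\,(A_M-{\rm tr}\,D)^2\big\rangle\le N(N+2)\,{\rm tr}\,D^2.\tag{13}$$
The first relation is immediate. For the second it suffices to take $D$ traceless. A uniformly distributed unit vector $u$ with $M$ components has
$$\langle(u^\dagger Du)^2\rangle=\frac{\beta({\rm tr}\,D)^2+2\,{\rm tr}\,D^2}{M(\beta M+2)}.$$
Take $u=Ow$, with $w$ a uniformly distributed unit vector with $N$ components, and use the same formula for the average over $w$. This gives $\langle{\rm tr}\,A_M^2\rangle\le N(N+2/\beta)\,{\rm tr}\,D^2$, as required.

We can now prove Eq. (5). In an invariant family the representation (10) holds for every $M$, with $D\ge0$. We first show that the distributions of $T_M={\rm tr}\,D$ are tight. For $N=1$, Eq. (13) gives $\langle A_M^2\rangle\le4T_M^2$. By the Paley-Zygmund inequality, $A_M\ge T_M/2$ with conditional probability at least $1/16$. Therefore
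$${\rm Prob}(Q_E>x/2y)\ge\tfrac1{16}\,{\rm Prob}(T_M>x)\,{\rm Prob}(\Gamma_M<y).$$
The left-hand side does not depend on $M$ and vanishes as $x\to\infty$. In view of Eq. (12), this proves tightness.

Along a subsequence, $(T_M;\tau_1^{(M)},\tau_2^{(M)},\dots)$ thus converges in distribution to some $(T;t_1,t_2,\dots)$. By Skorokhod's representation we may assume almost sure convergence. Fatou's lemma gives $t_0\equiv T-\sum_{j\ge1}t_j\ge0$. With $o_j^\dagger$ the $j$th row of $O$, we have
$$A_M=\sum_j\tau_j^{(M)}\,Mo_jo_j^\dagger .$$
For fixed $k$, the vectors $M^{1/2}o_1,\dots,M^{1/2}o_k$ converge in distribution to independent Gaussian vectors $g_1,\dots,g_k$. By Eq. (13), the terms with $j>k$ have mean $T_M-\sum_{j\le k}\tau_j^{(M)}$ and mean square deviation at most $N(N+2)T_M^2/k$. Letting $M\to\infty$ and then $k\to\infty$ shows that $A_M\to A$ in distribution. Since $\Gamma_M\to\Gamma$, Eq. (5) follows, with the same parameters for all $N$.

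Several consequences are immediate. The Laguerre ensemble has $\langle{\rm tr}\,\Gamma^{-1}\rangle=1$ and, for $\beta N>2$, the second moments [10,19]
$${\rm var}\,{\rm tr}\,\Gamma^{-1}=\frac{4}{(N+1)(\beta N-2)},\qquad\langle{\rm tr}\,\Gamma^{-2}\rangle=\frac{2\beta N}{(N+1)(\beta N-2)}.\tag{14}$$
At fixed $\Gamma$ and $t_j$, the sum ${\rm tr}\,Q$ has mean $T\,{\rm tr}\,\Gamma^{-1}$ and variance $(2/\beta)\eta T^2\,{\rm tr}\,\Gamma^{-2}$. At fixed $t_j$ we thus obtain
$$\langle{\rm tr}\,Q\rangle=T,\qquad{\rm var}\,{\rm tr}\,Q=\frac{4T^2(1+N\eta)}{(N+1)(\beta N-2)}.\tag{15}$$
The random-matrix variance, $\eta=0$, is the smallest one allowed. More generally, Jensen's inequality gives $\langle f(Q_E)\rangle\ge\langle f(T\Gamma^{-1})\rangle$ for every convex function $f$.

The algebraic tail predicted by Fyodorov and Sommers [20] is shared by all solutions with fixed $t_j$ and $T>0$. Let $\gamma$ be the smallest eigenvalue of $\Gamma$, with unit eigenvector $u$. Then $u^\dagger Au/\gamma\le{\rm tr}\,Q\le{\rm tr}\,A/\gamma$. Both numerators are independent of $\gamma$, have all moments finite, and are not identically zero. By Eq. (2), ${\rm Prob}(\gamma<\epsilon)$ is of order $\epsilon^{1+\beta N/2}$. Hence ${\rm Prob}({\rm tr}\,Q>x)$ lies between two positive multiples of $x^{-1-\beta N/2}$ for large $x$.

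To prove Eq. (6), fix the $t_j$ and write $Q_E=t_0\Gamma^{-1}+\sum_jt_jv_jv_j^\dagger$, with $v_j=\Gamma^{-1/2}g_j$. By Eq. (14), $v_j^\dagger v_l\to\delta_{jl}$ in mean square and $\langle{\rm tr}\,\Gamma^{-2}\rangle\to0$ as $N\to\infty$. The $k$ largest eigenvalues of $\sum_{j\le k}t_jv_jv_j^\dagger$ therefore tend to $t_1,\dots,t_k$. The mean square Hilbert-Schmidt norm of the rest of $Q_E$ tends to $\sum_{j>k}t_j^2$, which is small for large $k$. Weyl's inequality gives $\tau_j\to t_j$ in probability, and Eq. (15) gives ${\rm tr}\,Q\to T$.

It remains to construct a family with prescribed $t_j$. Let $\Lambda_M$ be diagonal, with elements $t_j+M^{-1}(T-\sum_{l=1}^Mt_l)$, $j=1,\dots,M$. Take
$$S(E)=Ve^{iE\Lambda_M}V',\tag{16}$$
with $V$ uniformly distributed (and, for $\beta=2$, an independent uniformly distributed $V'$). This ensemble is stationary and satisfies (a) and (c). Close all but $N$ channels. The resulting reaction matrix is meromorphic, Hermitian on the real axis, and has ${\rm Im}\,K\le0$ in the upper half plane. It therefore has the Herglotz representation
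$$K(z)=K(0)-\int\frac{z}{1-xz}\,\mu(dx).\tag{17}$$
Here $\mu$ is a positive matrix-valued measure of total mass $-K'(0)$, supported on the reciprocals of the poles and possibly at $x=0$.

A pole occurs when an eigenphase of $S$ passes through $\pi$. The eigenphases are nondecreasing, their sum increases at the rate ${\rm tr}\,Q$, and the ensemble is invariant under $S\to e^{i\theta}S$. At fixed $t_j$, the mean number of poles in an interval of length $\ell$ is therefore at most $\ell\langle{\rm tr}\,Q\rangle/2\pi\le C_NT\ell$, by Eqs. (10), (12), and (13). It follows that the radius of the support of $\mu$ is tight as $M\to\infty$, and so is the number of its atoms outside any neighborhood of $x=0$. The matrices $K(0)$ and $K'(0)$ are tight by Eqs. (9) and (10).

We may thus choose a subsequence along which the pairs $(K(0),\mu)$ converge in distribution, jointly for all $N$. The limiting measure has bounded support and finitely many atoms outside any neighborhood of zero. The limiting $K(z)$ is therefore meromorphic, and $S(E)$ is unitary and analytic on the real axis. Property (c) holds because $\mu$ is positive. Property (b) holds because each $K$ is a block of the next. Property (a) and stationarity pass to the limit at non-real $z$, and then to real energies by continuity. Finally, $K(0)$ and $K'(0)$ converge. The argument that led to Eq. (5) shows that $Q_E$ has the prescribed parameters, which completes the proof of the first result.

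We turn to the bounds (7) and (8). Since $S$ is circular and independent of $Q_E$, only $Q_E$ contributes to $d$. Choose units such that $T=1$, and put $\delta=A-1$. The matrices $\Gamma^{-1/2}A\Gamma^{-1/2}$ and $A^{1/2}\Gamma^{-1}A^{1/2}$ have the same eigenvalues and rotation-invariant distributions, so they have the same distribution. Let $p_A$ be the distribution of the second matrix at fixed $A$. For $A>0$ its inverse $X$ has the density
$$(\det A)^b(\det X)^{\beta N/2}e^{-\beta\,{\rm tr}\,AX/2},$$
up to a factor independent of $A$. Along the line $A_s=1+s\delta$ one finds $\partial_sp=hp$ and $\partial_s^2p=(h^2-J)p$, where
$$h=b\,{\rm tr}\,A_s^{-1}\delta-\tfrac12\beta\,{\rm tr}\,\delta X,\qquad J=b\,{\rm tr}\,(A_s^{-1}\delta)^2.$$
Normalization implies $\int h^2p=J$. In the $L^1$ norm, therefore, $\|\partial_sp\|_1\le J^{1/2}$ and $\|\partial_s^2p\|_1\le2J$.

Consider the remainder $R=p_A-p_1-\partial_sp|_{s=0}$. If ${\rm tr}\,\delta^2\le1/4$, then $J\le4b\,{\rm tr}\,\delta^2$ for $0\le s\le1$, and Taylor's formula gives $\|R\|_1\le4b\,{\rm tr}\,\delta^2$. Otherwise, and in particular for singular $A$, we use
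$$\|R\|_1\le2+(b\,{\rm tr}\,\delta^2)^{1/2}\le8b\,{\rm tr}\,\delta^2,$$
which holds because $b\ge3/2$. The term $\partial_sp|_{s=0}$ is linear in $\delta$ and averages to zero. Hence
$$d\le\tfrac12\langle\|R\|_1\rangle\le4b\,\langle{\rm tr}\,\delta^2\rangle.\tag{18}$$
For the matrix $A$ of Eq. (5), $\langle{\rm tr}\,\delta^2\rangle=N(N-1+2/\beta)\,\eta$. This is the upper bound in Eq. (7).

For Eq. (8), we replace $\Gamma_M$ by $\Gamma$ in Eq. (10), at the cost $C_N/M$ given by Eq. (12). We then apply Eqs. (18) and (13) to $A_M$. The cost is absorbed because $\sum_j(\tau_j^{(M)})^2\ge1/M$. For the same reason Eq. (8) is trivial when $M<8N$.

For the lower bound we use the test function $e^{-{\rm tr}\,Q}$, which lies between 0 and 1. Let $\gamma_n$ be the eigenvalues of $\Gamma$, and put $y_{jn}=2t_j/(\beta\gamma_n)$. Integration over the $g_j$ gives
$$\langle e^{-{\rm tr}\,Q}\rangle=\Big\langle e^{-{\rm tr}\,\Gamma^{-1}}\exp\Big(\frac\beta2\sum_{j\ge1}\sum_{n=1}^N\big[y_{jn}-\ln(1+y_{jn})\big]\Big)\Big\rangle .$$
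Each term in square brackets is non-negative. With positive probability all $\gamma_n$ lie between 2 and 3. Then $y_{jn}\le1$, and the term is at least $y_{jn}^2/4$. The average thus exceeds its Laguerre value by at least $c_N\eta$, which completes the proof of Eq. (7).

The same formula for closing channels also controls finite energy differences, and yields the third result. Suppose that the delay times have the distribution of Refs. [6,7] for one value of $N$. Then $\langle T\rangle=\tau_H$, so that ${\rm tr}\,Q$ has mean $\tau_H\,{\rm tr}\,\Gamma^{-1}$ at fixed $\Gamma$. By strict convexity, $\langle e^{-{\rm tr}\,Q}\rangle$ exceeds its Laguerre value unless ${\rm tr}\,A\Gamma^{-1}=\tau_H\,{\rm tr}\,\Gamma^{-1}$ with probability one. This forces $t_1=0$ and $t_0=\tau_H$. By Eq. (5), the Laguerre distribution then holds for every number of channels, at every energy.

Fix $E$ and consider the $M$-channel function
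$$\tilde S(s)=e^{i(E-s)\tau_H/M}S_M(s),$$
with $s$ between 0 and $E$. As a function of $s$ it has property (a). Its time-delay matrix $D$ has eigenvalues $\tau_j^{(M)}-\tau_H/M$. By Eq. (14),
$$\langle({\rm tr}\,D)^2+{\rm tr}\,D^2\rangle=O(\tau_H^2/M).$$
Let $\tilde S_N(s)$ be the result of closing all but $N$ channels. Equations (10), (12), and (13) do not require $D\ge0$. In the Hilbert-Schmidt norm they give
$$\langle\|\partial_s\tilde S_N\|\rangle\le\langle{\rm tr}\,\Gamma_M^{-1}\rangle\,\langle\|A_M\|\rangle\le C_N\tau_HM^{-1/2}.$$
Integration over $s$ yields
$$\langle\|\tilde S_N(E)-\tilde S_N(0)\|\rangle\le C_N\,\tau_H|E|\,M^{-1/2}.\tag{19}$$

The endpoint $s=E$ is the matrix obtained by closing channels of $S_M(E)$. By (b), as a function of $E$ it is distributed as $S_N(E)$. The endpoint $s=0$ is obtained by closing channels of $e^{iE\tau_H/M}U$, where $U=S_M(0)$ is circular and is the same for all $E$. It equals the stub model (3) multiplied by $e^{iE\tau_H/M}$, a factor that tends to 1. Applying Eq. (19) at $E_1,\dots,E_k$ proves that the joint distributions agree in the limit $M\to\infty$.

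This comparison ensemble is also the ensemble (16) with $t_0=\tau_H$ and $t_1=0$. Let $e^{i\theta_\alpha}$ be the eigenvalues of $U$, and let $\psi_\alpha$ contain the first $N$ components of the corresponding eigenvectors. The reaction matrix is
$$K(E)=-\sum_{\alpha=1}^M\psi_\alpha\psi_\alpha^\dagger\tan\left(\frac{\theta_\alpha}{2}+\frac{E\tau_H}{2M}\right).$$
Its poles are the eigenphases of the circular ensemble, rescaled to mean spacing $\Delta$, and its residues are $(M\Delta/\pi)\psi_\alpha\psi_\alpha^\dagger$. For $M\to\infty$ the poles acquire Wigner-Dyson statistics, and the $M^{1/2}\psi_\alpha$ become independent Gaussian vectors [3]. Convergence of the measure $\mu$ in Eq. (17) transfers both properties to $S_N$.

To conclude, Wigner's invariance, imposed for every size of the opening, determines the distribution of the time-delay matrix up to a list of long delay times. When that list is empty and the total delay is fixed, it determines the Laguerre ensemble, and with it the whole random-matrix description of the cavity. This is the counterpart, for energy-dependent scattering, of Dyson's uniqueness theorem for the circular ensemble. We have taken the invariance as a hypothesis. Deriving it for a given billiard remains a problem of dynamics.

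---

[1] E. P. Wigner, Phys. Rev. **98**, 145 (1955).

[2] F. T. Smith, Phys. Rev. **118**, 349 (1960).

[3] F. J. Dyson, J. Math. Phys. **3**, 140 (1962); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010).

[4] E. P. Wigner, Ann. Math. **53**, 36 (1951); Proc. Cambridge Philos. Soc. **47**, 790 (1951).

[5] V. A. Gopar, P. A. Mello, and M. Büttiker, Phys. Rev. Lett. **77**, 3005 (1996).

[6] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997).

[7] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Waves Random Media **9**, 91 (1999).

[8] P. W. Brouwer and M. Büttiker, Europhys. Lett. **37**, 441 (1997).

[9] M. Marciani, P. W. Brouwer, and C. W. J. Beenakker, Phys. Rev. B **90**, 045403 (2014); H. Schomerus, M. Marciani, and C. W. J. Beenakker, Phys. Rev. Lett. **114**, 166803 (2015).

[10] A. Grabsch, D. V. Savin, and C. Texier, J. Phys. A **51**, 404001 (2018). For moments with a tunnel barrier, see also I. F. Araujo, arXiv:2610.04170.

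[11] A. Grabsch, arXiv:1909.01002.

[12] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[13] D. Pickrell, Pacific J. Math. **150**, 139 (1991); G. Olshanski and A. Vershik, arXiv:math/9601215.

[14] A. Borodin and G. Olshanski, Commun. Math. Phys. **223**, 87 (2001); T. Assiotis, arXiv:1901.03117.

[15] P. Diaconis and D. Freedman, Ann. Inst. H. Poincaré Probab. Statist. **23**, 397 (1987).

[16] P. Bourgade and J. Huang, arXiv:2607.07617.

[17] D. V. Savin, Y. V. Fyodorov, and H.-J. Sommers, Phys. Rev. E **63**, 035202(R) (2001).

[18] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963); P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995); Yu. A. Neretin, Duke Math. J. **114**, 239 (2002).

[19] F. Mezzadri and N. J. Simm, J. Math. Phys. **52**, 103511 (2011); Commun. Math. Phys. **324**, 465 (2013).

[20] Y. V. Fyodorov and H.-J. Sommers, J. Math. Phys. **38**, 1918 (1997).
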